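\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[all]{xy}

\usepackage{theorem}
\theoremstyle{change}
\theorembodyfont{\normalfont\itshape}
\newtheorem{lemma}{Lemma.}[section]
\newtheorem{prop}[lemma]{Proposition.}
\newtheorem{theorem}[lemma]{Theorem.}
\theorembodyfont{\normalfont}
\newtheorem{numbered}[lemma]{$\!\!$}
\newenvironment{para}[1]{\begin{numbered}{\bfseries #1}}{\end{numbered}}
\newenvironment{proof}{\par\noindent{\em Proof. }\ignorespaces}%
  {\hspace*{\fill}$\Box$\par\medskip}

\newcommand{\cat}[1]{\text{\textbf{\textsl{#1}}}}
\newcommand{\BM}{\cat{BM}}
\newcommand{\Cosp}{\cat{Cosp}}
\newcommand{\Agg}{\cat{Agg}}
\newcommand{\Kl}{\widetilde{\cat{Gr}}}
\newcommand{\g}[1]{\mathsf{#1}}
\newcommand{\ov}{\overline}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Matchings and the cospan description\\ of the Borisov--Manin category}
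\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A short proof is given of Kock's theorem that the Borisov--Manin category of
  graphs is equivalent to a category of cospans of reduced covers and generic
  morphisms. The edges of a graph are treated as a matching on its flags, and
  both categories are computed from a single pullback operation on matchings.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A graph with tails, in the sense of Kontsevich and Manin~\cite{KM}, has two
layers. The first is an {\em aggregate} $X$: a finite set of vertices, each
carrying finitely many flags. The second is a {\em matching} $D$, which lists
the pairs of flags that form edges. We write $X_D$ for the graph.

Borisov and Manin~\cite{BM} defined, by a list of axioms, morphisms of such
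graphs that can graft tails, contract edges and merge vertices.
Kock~\cite{Kock} showed that their category also arises from standard
categorical constructions. He starts from the graphs and etale morphisms of
Joyal--Kock~\cite{JK}, passes to the Kleisli category $\Kl$ of a
graph-substitution monad, and forms the category $\Cosp$ of cospans in $\Kl$
that consist of a reduced cover and a generic morphism. His main result
\cite[6.6]{Kock} is the subject of this note:

\bigskip

\noindent
{\bf Theorem \ref{thm:main}.} {\em The Borisov--Manin category $\BM$ is
equivalent to $\Cosp$.}

\bigskip

The proof in \cite{Kock}, the only one I know of, divides each category into two
halves. It establishes a grafting--compression factorisation system on $\BM$,
identifies graftings with reduced covers, and identifies compressions with
reversed generic morphisms by way of diagrams of subgraphs. It then constructs
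pushouts one edge at a time, compares two commutation laws, and combines the two
equivalences by a coend calculation.

Here we separate the two layers of a graph instead. A morphism of aggregates
$h:X\to Y$ pulls a matching $E$ on $Y$ back to a matching $h^*E$ on $X$, and
the three notions in the theorem become the following, the second up to
isomorphism of the codomain:
\begin{center}
\begin{tabular}{ll}
  Borisov--Manin morphism $X_D\to Y_E$: & an $h$ with $D\subset h^*E$;\\[2pt]
  reduced cover $X_D\to X_{D'}$: & an inclusion $D\subset D'$;\\[2pt]
  generic morphism $Y_E\to X_{D'}$: & an $h$ with $D'=h^*E$.
\end{tabular}
\end{center}
Eliminating $D'$ from the last two lines gives the first, and this is the
bijection on hom sets. Compatibility with composition comes down to
$(kh)^*=h^*k^*$. No factorisation system, commutation law, induction on edges
or coend is needed. From \cite{Kock} we take only the constructions that enter
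the statement of the theorem, the monad among them. These are recalled below,
and the existence of the pushouts is proved along the way.

\bigskip

Several ingredients come from earlier work. The category of aggregates, with its
ghost edges and their composition rule, is that of Kaufmann and Ward~\cite{KW}.
Berger and Kaufmann~\cite[Theorem~A]{BK} show that cutting all edges is a
functor from $\BM$ to aggregates. Fibres of graph morphisms are used by Batanin
and Markl~\cite{BaMa}, and Raynor~\cite{Raynor} relates graph substitution, for
almost the same monad, to composition of wiring diagrams. The graph $X_{h^*E}$
is the middle object of the factorisation in \cite[2.6]{Kock}, and our check of
the universal property of the pushout adapts the last step of
\cite[6.1]{Kock}. What this note adds is the observation that the whole
comparison can be read off from the operation $h^*$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
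\section{Matchings and the Borisov--Manin category}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{para}{Aggregates and matchings.}
  An {\em aggregate} $X$ is a map of finite sets $\partial:F_X\to V_X$, from
  {\em flags} to {\em vertices}. For $x\in V_X$ put $F_x=\partial^{-1}(x)$. A
  {\em matching} on $X$ is a set $D$ of pairwise disjoint two-element subsets of
  $F_X$, or equivalently an involution of $F_X$. The pair $(X,D)$ is a {\em
  graph}, written $X_D$. The members of $D$ are its {\em edges}, and the
  unmatched flags are its {\em tails}.
\end{para}

\begin{para}{Wirings.}
  A morphism of aggregates, or {\em wiring}, $h:X\to Y$ consists of a surjection
  $h_V:V_X\to V_Y$, an injection $h^F:F_Y\to F_X$, and a matching $M_h$ on $X$
  whose unmatched flags form the image of $h^F$, such that
  \begin{equation}\label{eq:wiring}
    h_V\,\partial\, h^F=\partial, \qquad
    h_V\,\partial \text{ is constant on each member of } M_h .
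  \end{equation}
  The {\em pullback} of a matching $E$ on $Y$ is the matching
  $$
  h^*E \;=\; M_h\sqcup h^F(E)
  $$
  on $X$. Note that $h^*$ preserves inclusions, and that $h^F$ maps the tails of
  $Y_E$ bijectively to those of $X_{h^*E}$. The composite of $h$ with $k:Y\to Z$
  is given by $(kh)_V=k_Vh_V$, $(kh)^F=h^Fk^F$ and $M_{kh}=h^*M_k$. For a
  matching $L$ on $Z$ we therefore have
  \begin{equation}\label{eq:star}
    (kh)^*L \;=\; M_h\sqcup h^F(M_k)\sqcup h^Fk^F(L) \;=\; h^*k^*L .
  \end{equation}
\end{para}

\begin{para}{Borisov--Manin morphisms.}
  We use the definition \cite[1.2.1]{BM} in the form given in
  \cite[\S2]{Kock}. A morphism $X_D\to Y_E$ in $\BM$ consists of a surjection
  $h_V:V_X\to V_Y$, an injection $h^F:F_Y\to F_X$, and a fixpoint-free
  involution $j_h$ of the complement of the image of $h^F$, whose orbits are
  the (actual or virtual) contracted edges. The axioms are:
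  \begin{itemize}\itemsep0pt
    \item[(a)] $h_V\partial h^F=\partial$, and $h_V\partial$ is constant on each
    orbit of $j_h$;
    \item[(b)] each edge of $X_D$ lies inside or outside the image of $h^F$;
    \item[(c)] an edge outside the image is an orbit of $j_h$;
    \item[(d)] an edge inside the image comes from an edge of $Y_E$.
  \end{itemize}
  To compose morphisms one composes the maps and takes the union of the
  involutions.

  Let $M_h$ be the set of orbits of $j_h$. Then (a) says that $h$ is a wiring,
  and composition is that of wirings. Axioms (b)--(d) together say that each
  member of $D$ belongs to $M_h$ or to $h^F(E)$. Thus
  \begin{equation}\label{eq:BM}
    \Hom_{\BM}(X_D,Y_E)=\{\text{wirings } h:X\to Y \mid D\subset h^*E\}.
  \end{equation}
\end{para}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Joyal--Kock graphs, species, and reduced covers}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

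\begin{para}{Joyal--Kock graphs \cite{JK}, \cite[\S3]{Kock}.}\label{JK}
  A {\em Joyal--Kock graph} is an aggregate $X$ together with a finite set $A$
  of {\em arcs}, a fixpoint-free involution $i$ of $A$, and an injection
  $s:F_X\to A$. An {\em etale morphism} consists of maps on vertices, flags and
  arcs that commute with $\partial$, $s$ and $i$, and send the flags at each
  vertex bijectively to the flags at its image.

  The graph has {\em no isolated edges} if every arc has the form $sf$ or $isf$.
  In that case define a matching $D$ by
  \begin{equation}\label{eq:edges}
    \{f,f'\}\in D \iff sf'=isf .
  \end{equation}
  The arcs are then the $sf$, together with one further arc $isf$ (a {\em port})
  for each tail $f$ of $X_D$. Conversely, this prescription supplies any $X_D$
  with a set of arcs (cf.~\cite[15.3]{BB}, \cite[3.6]{Kock}). So up to canonical
  isomorphism the Joyal--Kock graphs without isolated edges are the graphs
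  $X_D$. Everything below is invariant under isomorphism, and we work with these
  representatives. We also label tails where \cite{Kock} labels the
  corresponding ports.
\end{para}

\begin{para}{Graphical species and decorations.}
  The {\em elementary} graphs are the unit graph (two arcs, no vertices) and the
  corollas (graphs $X_\emptyset$ with one vertex). A {\em graphical species} $P$
  is a presheaf on the category of elementary graphs and etale morphisms. It
  thus has a set of {\em colours} with an involution $c\mapsto c^\dagger$, and
  sets $P[n]$ of {\em operations}, functorial in bijections of finite sets $n$.
  An operation in $P[n]$ has a colour at each $f\in n$, naturally in $n$.

  A graph is regarded as the species it represents. The colours are the arcs,
  with $\dagger=i$. An operation is a vertex $x$ with a bijection $\beta:n\to
  F_x$, and its colour at $f$ is $s\beta f$. Morphisms of species between graphs
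  are then the same as etale morphisms.

  A {\em $P$-decoration} of an aggregate $X$ is a family $a$ of operations
  $a_x\in P[F_x]$, one for each vertex. Write $a(f)$ for the colour of
  $a_{\partial f}$ at $f$. We say that $a$ {\em respects} a matching $D$ if
  $a(f')=a(f)^\dagger$ for all $\{f,f'\}\in D$.
\end{para}

The next lemma is an explicit form of the limit formula in \cite[\S4]{JK}.

\begin{lemma}\label{lem:maps}
  Morphisms of species $X_D\to P$ are the same as $P$-decorations of $X$ that
  respect $D$.
\end{lemma}
\begin{proof}
  Each operation of $X_D$ is obtained from a unique $(x,\id_{F_x})$ by a unique
  bijection. Hence a natural map on operations is just a decoration $a$. The map
  on colours is then required to send $sf$ to $a(f)$ and $isf$ to
  $a(f)^\dagger$. This prescribes a value on every arc. By \eqref{eq:edges}, the
  arcs that receive two values are the $sf'=isf$ with $\{f,f'\}\in D$, and the
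  values agree precisely when $a$ respects $D$.
\end{proof}

\begin{para}{Reduced covers.}\label{covers}
  An etale morphism of graphs without isolated edges is a {\em reduced cover} if
  it is bijective on vertices \cite[3.5]{Kock}. It is then also bijective on
  flags. By Lemma~\ref{lem:maps} and \eqref{eq:edges}, the identity maps on
  vertices and flags define an etale morphism $X_D\to X_{D'}$ if and only if
  $D\subset D'$. We call this a {\em standard cover}. Every reduced cover out of
  $X_D$ becomes standard on renaming the vertices and flags of its codomain.
  Restricting a morphism $X_{D'}\to P$ along a standard cover does not change
  its decoration.
\end{para}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Kleisli category and generic morphisms}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{para}{The monad \cite[4.4, 4.5]{Kock}.}
  An {\em $n$-graph} is a graph $X_D$ with at least one vertex, possibly
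  disconnected, whose tails are labelled bijectively by $n$. The species $\ov P$
  has the same colours as $P$. An element of $\ov P[n]$ is an $n$-graph $\g G$
  with a morphism $\g G\to P$, taken up to label-preserving isomorphism over
  $P$. Its colour at $f$ is the colour of the tail labelled $f$.

  Let $a:Y_E\to\ov P$ be a morphism, and represent each $a_y$ by an $F_y$-graph
  $\g G_y\to P$. In the diagram of all elementary graphs over $Y_E$, replace the
  corollas over each $y$ by $\g G_y$. The colimit, with its morphism to $P$,
  will be called the {\em gluing} of $a$. Its tails correspond to those of
  $Y_E$; it is computed in Lemma~\ref{lem:glue}. The multiplication $\mu$ of the
  monad $P\mapsto\ov P$ sends the class of $a$ to the class of its gluing. The
  unit views an operation as a morphism from a corolla.
\end{para}

\begin{para}{The Kleisli category \cite[4.8, 4.10]{Kock}.}
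  The objects of $\Kl$ are the graphs without isolated edges, the empty graph
  included. A morphism $\g R\to\g S$ is a morphism of species $\g R\to\ov{\g
  S}$. It is {\em generic} if its gluing, an etale morphism to $\g S$, is
  invertible. The composite of $a:\g Q\to\ov{\g R}$ and $b:\g R\to\ov{\g S}$ is
  $b\circ a=\mu\,\ov b\,a$. That is:
  \begin{itemize}\itemsep0pt
    \item[(K1)] on colours, $b\circ a$ is the composite of the two maps of arcs;
    \item[(K2)] if $a_z$ is represented by $e:\g G\to\g R$, then $(b\circ a)_z$
    is represented by the gluing of $be:\g G\to\ov{\g S}$.
  \end{itemize}
  An etale morphism $e$ is regarded as a morphism of $\Kl$ through the unit. The
  unit laws give $b\circ e=be$ and $e\circ a=\ov e\,a$. In particular, a generic
  morphism followed by an etale isomorphism is generic.
\end{para}

\begin{para}{Fibres of a wiring.}\label{fibres}
  Let $h:X\to Y$ be a wiring. By \eqref{eq:wiring}, the graph $X_{M_h}$ is a
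  disjoint union of graphs $h^{-1}(y)$ with vertex sets $h_V^{-1}(y)$, for $y\in
  V_Y$. Each {\em fibre} $h^{-1}(y)$ is nonempty, and $h^F$ maps $F_y$
  bijectively to its tails, so it is an $F_y$-graph. Conversely, any family of
  $F_y$-graphs $(\g G_y)_{y\in V_Y}$ is the family of fibres of a wiring into
  $Y$: take $X_{M_h}$ to be their disjoint union, let $h_V$ record the summand,
  and let $h^F$ be the labelling of the tails.
\end{para}

\begin{lemma}\label{lem:glue}
  Let $h:X\to Y$ be a wiring, and let $a:Y_E\to\ov P$ be represented by
  morphisms $h^{-1}(y)\to P$. Together these form a $P$-decoration of $X$, and
  the gluing of $a$ is $X_{h^*E}$ with this decoration.
\end{lemma}
\begin{proof}
  A cocone from the gluing diagram to a species $Q$ consists of morphisms
  $h^{-1}(y)\to Q$ and an equivariant colouring of the arcs of $Y_E$ that gives
  each $sf$ the colour of the tail $h^Ff$. By Lemma~\ref{lem:maps}, the
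  morphisms amount to a $Q$-decoration of $X$ respecting $M_h$. As in the proof
  of that lemma, the colouring is then determined, and it exists if and only if
  the decoration also respects $h^F(E)$. So cocones are the decorations
  respecting $h^*E$, that is, the morphisms $X_{h^*E}\to Q$.
\end{proof}

\begin{para}{The Kleisli morphism of a wiring.}
  Suppose that $h:X\to Y$ satisfies $h^*E\subset D$, the inclusion opposite to
  the one in \eqref{eq:BM}. Since $M_h\subset D$, the inclusion of vertices and
  flags is an etale morphism $h^{-1}(y)\to X_D$. Its class $\widehat
  h_y\in\ov{X_D}[F_y]$ has colour $sh^Ff$ at $f$. Since $h^F(E)\subset D$, the
  decoration $(\widehat h_y)$ respects $E$, so it is a morphism
  $$
  \widehat h:Y_E\longrightarrow X_D \quad\text{in } \Kl .
  $$
  When $h$ is an identity the fibres are corollas, and $\widehat h$ is a
  standard cover.
\end{para}

\begin{prop}\label{prop:generic}
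  {\rm (i)} The assignment $h\mapsto\widehat h$ is a bijection from the wirings
  $h:X\to Y$ with $h^*E=D$ to the generic morphisms $Y_E\to X_D$.

  {\rm (ii)} If $h:X\to Y$ and $k:Y\to Z$ satisfy $h^*E\subset D$ and
  $k^*L\subset E$, then $\widehat h\circ\widehat k=\widehat{kh}:Z_L\to X_D$.
\end{prop}
\begin{proof}
  (i) If $h^*E=D$, the gluing of $\widehat h$ is the identity of $X_D$ by
  Lemma~\ref{lem:glue}, so $\widehat h$ is generic. From any representatives of
  the classes $\widehat h_y$ we recover $h_V$, $M_h$ and $h^F$ by taking the
  images in $X$ of their vertices, edges and labelled tails. This proves
  injectivity.

  Now let $a:Y_E\to X_D$ be generic. By \ref{fibres}, the $a_y$ can be
  represented by morphisms out of the fibres of a wiring $h:X'\to Y$. By
  Lemma~\ref{lem:glue} they assemble to the gluing $X'_{h^*E}\to X_D$, which is
  an isomorphism. Rename the vertices and flags of $X'$ so that it becomes the
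  identity. Then $h^*E=D$ and $a=\widehat h$.

  (ii) By \eqref{eq:star}, $(kh)^*L\subset D$, so $\widehat{kh}$ is defined. Fix
  a vertex $z$ of $Z$. By (K2), $(\widehat h\circ\widehat k)_z$ is the gluing of
  the restriction of $\widehat h$ to $k^{-1}(z)$, which is the part of $Y_{M_k}$
  over $z$. Apply Lemma~\ref{lem:glue} to the part of $h$ over $z$. It shows
  that this gluing is the part of $X_{h^*M_k}$ over $z$, mapped to $X_D$ by
  inclusion, with tails labelled through $h^Fk^F$. Since $h^*M_k=M_{kh}$, this
  is the fibre $(kh)^{-1}(z)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Pushouts and the cospan category}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on, unlabelled arrows between graphs on the same aggregate are standard
covers.

\begin{prop}\label{prop:pushout}
  For a wiring $h:X\to Y$ and matchings $E\subset E'$ on $Y$, the following
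  square is a pushout in $\Kl$:
  $$\xymatrix{
    Y_E \ar[r]\ar[d]_{\widehat h} & Y_{E'} \ar[d]^{\widehat h}\\
    X_{h^*E}\ar[r] & X_{h^*E'}
  }$$
\end{prop}
\begin{proof}
  The square commutes by Proposition~\ref{prop:generic}(ii). Let
  $b:X_{h^*E}\to\g T$ and $c:Y_{E'}\to\g T$ be morphisms of $\Kl$ that agree on
  $Y_E$. By (K1), $b(h^Ff)=c(f)$ for every flag $f$ of $Y$. As $c$ respects
  $E'$, the decoration $b$ respects $h^F(E')$, and it already respects $M_h$. By
  Lemma~\ref{lem:maps}, $b$ therefore extends uniquely to a morphism
  $b':X_{h^*E'}\to\g T$. Finally, $b'\circ\widehat h$ and $c$ have the same
  restriction to $Y_E$. So they have the same decoration, and are equal.
\end{proof}

\begin{para}{Cospans \cite[6.3]{Kock}.}
  The category $\Cosp$ has the objects of $\Kl$. A morphism from $\g T$ to $\g
  R$ is a cospan $\g T\to\g S\leftarrow\g R$ in $\Kl$, with $\g T\to\g S$ a
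  reduced cover and $\g R\to\g S$ generic. Two cospans are identified if there
  is an isomorphism of their apexes in $\Kl$ commuting with the legs.
  Composition is by pushout. The proof below also shows that the pushouts needed
  exist and produce cospans of the same kind.
\end{para}

\begin{theorem}\label{thm:main}
  There is an equivalence $\Phi:\BM\to\Cosp$ which sends each graph $X_D$ to
  itself, and a morphism $h:X_D\to Y_E$ to the class of the cospan
  $$\xymatrix{ X_D\ar[r] & X_{h^*E} & Y_E . \ar[l]_-{\widehat h} }$$
\end{theorem}
\begin{proof}
  The first leg exists by \eqref{eq:BM}, and the second is generic by
  Proposition~\ref{prop:generic}(i). By \ref{JK}, the graphs $X_D$ account for
  all objects up to isomorphism.

  {\em $\Phi$ is surjective on hom sets.} By \ref{covers}, every morphism from
  $X_D$ to $Y_E$ in $\Cosp$ has a representative whose first leg is a standard
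  cover $X_D\to X_{D'}$. By Proposition~\ref{prop:generic}(i), its second leg is
  $\widehat h$ for a wiring $h$ with $h^*E=D'\supset D$. By \eqref{eq:BM}, $h$
  is a morphism of $\BM$, and the given cospan represents $\Phi(h)$.

  {\em $\Phi$ is injective on hom sets.} Let $\varphi:X_{h^*E}\to X_{k^*E}$ be
  an isomorphism between the cospans of $h,k:X_D\to Y_E$. Since $\varphi$
  commutes with the first legs, its decoration assigns to each vertex the
  corolla at that vertex, so $\varphi(f)=sf$. This decoration respects $h^*E$,
  whence $h^*E\subset k^*E$ by \eqref{eq:edges}. By symmetry the two matchings
  are equal. Now $\varphi$ has the decoration of the identity, so it is the
  identity. Thus $\widehat h=\widehat k$, and $h=k$ by
  Proposition~\ref{prop:generic}(i).

  {\em $\Phi$ is a functor.} It clearly preserves identities. For $h:X_D\to Y_E$
  and $k:Y_E\to Z_L$ in $\BM$, consider the diagram
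  $$\xymatrix{
    & & Z_L\ar[d]^{\widehat k}\\
    & Y_E\ar[r]\ar[d]_{\widehat h} & Y_{k^*L}\ar[d]^{\widehat h}\\
    X_D\ar[r] & X_{h^*E}\ar[r] & X_{h^*k^*L}
  }$$
  The square is a pushout by Proposition~\ref{prop:pushout}, so the bottom row
  and the right-hand column form the composite $\Phi(k)\circ\Phi(h)$. The row is
  the standard cover $X_D\to X_{(kh)^*L}$ by \eqref{eq:star}, and the column is
  $\widehat{kh}$ by Proposition~\ref{prop:generic}(ii). Hence the composite is
  $\Phi(kh)$.
\end{proof}

\begin{para}{Remarks.}
  (1) The two classes of morphisms on which \cite{Kock} is based can be seen in
  \eqref{eq:BM}. A grafting ($h_V$ and $h^F$ bijective) is a morphism whose
  wiring is invertible. A compression ($h^F$ bijective on tails) is one with
  $D=h^*E$. In the first case the second leg of $\Phi(h)$ is an etale
  isomorphism, and in the second case the first leg is an identity. So, like the
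  equivalence in \cite{Kock}, $\Phi$ takes graftings to reduced covers and
  compressions to reversed generic morphisms.

  (2) The two opposite inclusions explain why cospans appear. Let $\Agg$ be the
  category of aggregates and wirings. By \eqref{eq:star}, matchings form a
  presheaf of posets on $\Agg$, and by \eqref{eq:BM}, $\BM$ is its Grothendieck
  construction. Reversing the posets gives the dual fibration, whose morphisms
  are the wirings with $h^*E\subset D$, and $h\mapsto\widehat h$ is a
  contravariant functor from it to $\Kl$. Each of two dual fibrations can be
  recovered from the other as a category of spans of a vertical and a cartesian
  arrow; see A.~Kock~\cite{AKock}. The cospans of the theorem are the images of
  these spans.
\end{para}

\end{document}
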